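# Exceptional directions in the Besicovitch projection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** By a theorem of Besicovitch, a purely unrectifiable planar set of finite length has null projections in almost every direction. Hence the same holds almost everywhere for any measure on the slopes whose Fourier transform decays like $|\xi|^{-s}$ with $s>1/2$. We show that this fails for every $s<1/2$. Our counterexample is an AD-regular purely unrectifiable set which, along a Salem set of slopes of dimension one, projects injectively and with the same lengths as a subset of a line. Power Fourier decay persists after every real analytic change of the slope variable. In the last part of the paper we prove an almost sharp bound for the Lebesgue measure of the set of such slopes for an arbitrary periodic Borel graph.

## 1. Introduction

A set $E\subset\mathbb R^2$ is *purely $1$-unrectifiable* if it meets every Lipschitz curve in a set of zero Hausdorff measure $\mathcal H^1$. A compact set $E$ is *$1$-AD-regular* if $\mathcal H^1(E\cap B(x,r))\approx r$ whenever $x\in E$ and $0<r\le \operatorname{diam}E$. For $\tau\in\mathbb R$ we write
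$$P_\tau(x)=x_1+\tau x_2 .$$
Up to a constant factor, this is the orthogonal projection onto the line of slope $\tau$. The basic link between rectifiability and projections is the following result (see also [Mat, Theorem 18.1]).

**Theorem A** ([Be]). *If $E\subset\mathbb R^2$ is a purely $1$-unrectifiable Borel set with $\mathcal H^1(E)<\infty$, then $\mathcal H^1(P_\tau E)=0$ for Lebesgue-a.e. $\tau$.*

Quantitative forms of Theorem A matter because of their connection with the analytic capacity $\gamma$. For example:

**Theorem B** ([CT]). *Let $J$ be a bounded open interval and $\mu$ a probability measure on a compact set $E\subset\mathbb R^2$. Then*
$$\gamma(E)\ge c_J\Big(\int_J\|P_\tau\#\mu\|_2^2\,d\tau\Big)^{-1}.$$

For AD-regular sets, Dąbrowski [Da] has obtained big pieces of Lipschitz graphs from bounded projected densities along an arbitrary set of directions of positive measure.

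One may ask which singular measures can play the role of Lebesgue measure in these results. Large dimension should not be enough: in the related problem for radial projections, Marstrand [Mar] showed that the exceptional set can have dimension $1$.

On the other hand, the exceptional slopes in the familiar examples are arithmetic. For the four-corner Cantor set they are rational (see [Ke], [LW]). Likewise, the shadows of two parallel periodic rows of segments interlock only for slopes near an arithmetic progression. This suggests looking at measures with Fourier decay.

Write $e(t)=e^{2\pi it}$ and $\widehat\sigma(\xi)=\int e(-\xi\tau)\,d\sigma(\tau)$. We say that $\sigma$ has *decay $s$* if $|\widehat\sigma(\xi)|\lesssim|\xi|^{-s}$. If $s>1/2$, then $\sigma$ is absolutely continuous by Plancherel's theorem, so Theorem A holds $\sigma$-a.e. Our main result shows that $1/2$ is the critical exponent.

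**Theorem 1.1.** *Let $0<\varepsilon<1$, and let $\omega:[1,\infty)\to[1,\infty)$ be non-decreasing and unbounded. There exist a compact, $1$-AD-regular, purely $1$-unrectifiable set $E\subset[0,1]\times[0,\varepsilon]$ with $\mathcal H^1(E)\ge1-\varepsilon$, and a probability measure $\sigma$ on $[1/2,1]$, with the following properties.*

*(a) For every $\tau\in\operatorname{supp}\sigma$, the map $P_\tau$ is injective on $E$, and $\mathcal H^1(P_\tau F)=\mathcal H^1(F)$ for all Borel sets $F\subset E$.*

*(b) For all $\xi\in\mathbb R$ and all intervals $J$ with $0<|J|\le1$,*
$$|\widehat\sigma(\xi)|\le C\,\frac{\omega(1+|\xi|)}{(1+|\xi|)^{1/2}},\qquad \sigma(J)\le C\,|J|\,\omega(1/|J|).$$

*(c) If $\Phi$ is a non-constant real analytic function on an open interval containing $[1/2,1]$, then $\Phi\#\sigma$ has decay $s$ for some $s>0$. If $\Phi$ is affine, or if $\Phi''$ has no zeros in $[1/2,1]$, any $s<1/2$ is allowed.*

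Thus $\operatorname{supp}\sigma$ is a Salem set of dimension one, meaning that it carries measures with decay $s$ for all $s<1/2$. By (c), this remains true if we use the angle $\arctan\tau$, or the slope in other linear coordinates. No analytic coordinate destroys the power decay.

The set $E$ has zero analytic capacity by [MMV], while $P_\tau\#\mathcal H^1|_E$ has density at most $1$ for all $\tau\in\operatorname{supp}\sigma$. So Theorem B and the result of [Da] also fail if Lebesgue measure is replaced by $\sigma$.

Our starting point is the Cantor set used by Tolsa [To] to show that the $\beta_p$ coefficients with $p\ne2$ do not characterize rectifiability. There, each horizontal segment is replaced by two equally spaced rows of segments on parallel lines. We put the two rows along *concurrent* lines and space them *geometrically*. The shadows then interlock when $N\log(1+\kappa\tau)$ is close to an integer, and the curvature of the logarithm gives the Fourier decay. The construction of $\sigma$ uses classical ideas: non-linear phases go back to Wiener and Wintner [WW], and products of widely separated oscillating factors appear in [Ka].

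In one step of the construction we lose a fraction $\approx\kappa$ of the length and keep a fraction $\approx\kappa$ of the slopes. Our second result shows that, in the periodic setting, no rearrangement does much better. It needs no regularity assumption. We write $\mathbb T=\mathbb R/\mathbb Z$, and $|\cdot|$ stands for outer Lebesgue measure.

**Theorem 1.2.** *Let $0<w<1$, let $A\subset\mathbb T$ be a Borel set with $|A|\ge1-w$, and let $h:A\to[0,1]$ be a Borel function such that*
$$\Gamma:=\int_A\!\int_A|h(t)-h(t')|\,dt\,dt'>0 .$$
*Let $K$ be the set of $\tau\in\mathbb R$ for which $t\mapsto t+\tau h(t)\in\mathbb T$ is injective on $A$ and preserves the measure of its Borel subsets. Then, for every bounded interval $J$ with $|J|\ge1/\Gamma$,*
$$|K\cap J|\le \frac{C}{\Gamma}\,w\log\frac ew\;|J|,$$
*where $C$ is an absolute constant.*

This is sharp up to the logarithm. Indeed, take two disjoint arcs of length $(1-w)/2$, at heights $0$ and $1$. Then $K$ is periodic with density $w$.

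These results fall short of the main open problems in the area. In particular, they do not decide whether positive Favard length implies positive analytic capacity (see [CDD]). We also leave open the endpoint $s=1/2$ of the question above.

## 2. Construction of the set $E$

### 2.1. One step of the construction

Let $0<\kappa\le1/100$ and $N\ge\kappa^{-6}$. For $j\in\mathbb Z$, consider the interval $C_j=[e^{j/N},e^{(j+1)/N}]$ and its subintervals
$$U_j=\big[e^{(j+\kappa)/N},\,e^{(j+\frac12-\kappa)/N}\big],\qquad D_j=\big[e^{(j+\frac12+\kappa)/N},\,e^{(j+1-\kappa)/N}\big].$$
We call $C_j$ a *cell* if $C_j\subset[\kappa,1-\kappa]$. Each cell has length at most $1/N$, so the union of the cells is an interval of length at least $1-3\kappa$. The ratios $|U_j|/|C_j|$ and $|D_j|/|C_j|$ differ from $\frac12-2\kappa$ by a factor at most $e^{1/N}$. Hence
$$\big(\tfrac12-3\kappa\big)|C_j|\le|U_j|,\,|D_j|\le\tfrac12|C_j|.\tag{2.1}$$

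The *children* of $I_0=[0,1]\times\{0\}$ are the lower segments $D_j\times\{0\}$ and the upper segments $U_j\times\{\kappa e^{j/N}\}$, where $C_j$ runs over the cells. Their total length $\rho$ satisfies $1-9\kappa\le\rho\le1$. For any other horizontal segment $I=z+\ell(I)I_0$, we define the children by translation and dilation.

**Lemma 2.1.** *Suppose that $0\le\tau\le1$ and $\operatorname{dist}(N\log(1+\kappa\tau),\mathbb Z)\le\kappa$. Then $P_\tau$ maps the children of $I$ onto pairwise disjoint subintervals of $P_\tau I$.*

*Proof.* We may assume $I=I_0$. Let $p$ be the integer nearest to $N\log(1+\kappa\tau)$. The point of an upper child lying over $t\in U_j$ is mapped to
$$s=t(1+\kappa\tau q),\qquad q=e^{j/N}/t\in[e^{-1/(2N)},1].$$
In particular $0<s\le(1-\kappa)(1+\kappa)<1$. Moreover,
$$0\le\log(1+\kappa\tau)-\log(1+\kappa\tau q)\le\kappa(1-q)\le\frac{\kappa}{2N}.$$
Since $N\log t\in[j+\kappa,j+\frac12-\kappa]$, we get
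$$N\log s\in\big[j+p-\tfrac\kappa2,\;j+p+\tfrac12\big].$$
These intervals are pairwise disjoint as $j$ varies. They also miss all the intervals $N\log D_i=[i+\frac12+\kappa,\,i+1-\kappa]$. As the lower children are mapped onto the intervals $D_i$, the lemma follows. ∎

### 2.2. The limit set and its projections

Set $\kappa_k=2^{-k}\varepsilon/100$. Let $N_k\ge\kappa_k^{-6}$, $k\ge1$, be numbers to be chosen in Section 3. Everything in the present section holds for any such choice.

Let $\mathcal F_0=\{I_0\}$. For $k\ge1$, let $\mathcal F_k$ consist of the children of the segments of $\mathcal F_{k-1}$, formed with the parameters $\kappa_k,N_k$. Denote by $\rho_k$ the corresponding value of $\rho$, and put
$$c_k=\prod_{i>k}\rho_i\ge1-\frac{9\varepsilon}{100}.$$

For $I\in\mathcal F_k$, let $R_I$ be the closed rectangle with lower side $I$ and height $2\kappa_{k+1}\ell(I)$. If $J$ is a child of $I$, then $R_J\subset R_I$. By Lemma 2.1 with $\tau=0$, the rectangles of a given generation have disjoint images under $P_0$. We define
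$$E=\bigcap_{k\ge0}\ \bigcup_{I\in\mathcal F_k}R_I,\qquad Q_I=E\cap R_I .$$
The points $x\in E$ correspond bijectively to the chains of successive children $I_k(x)\in\mathcal F_k$, and $\operatorname{dist}(x,I_k(x))\to0$.

Consider the compact set
$$T=\big\{\tau\in[0,1]:\ \operatorname{dist}(N_k\log(1+\kappa_k\tau),\mathbb Z)\le\kappa_k\ \text{ for all }k\ge1\big\},$$
and note that $0\in T$.

**Lemma 2.2.** *We have $\mathcal H^1(E)=c_0$, and the conclusion of Theorem 1.1(a) holds for every $\tau\in T$.*

*Proof.* Let $\tau\in T$. By Lemma 2.1, the intervals $P_\tau I$, $I\in\mathcal F_k$, are pairwise disjoint, and the intervals $P_\tau I_k(x)$ decrease to the point $P_\tau x$. So $P_\tau$ is injective on the compact set $E$. Consequently $\mu_\tau(F):=\mathcal H^1(P_\tau F)$ defines a Borel measure on $E$.

For $I\in\mathcal F_k$, the set $P_\tau Q_I$ is the decreasing intersection, over $m\geq k$, of the unions of the intervals $P_\tau J$ with $J\in\mathcal F_m$ a descendant of $I$. Since $|P_\tau J|=\ell(J)$, we obtain
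$$\mu_\tau(Q_I)=c_k\,\ell(I).\tag{2.2}$$
Any two sets $Q_I$ are nested or disjoint, and these sets generate the Borel subsets of $E$. Thus $\mu_\tau=\mu_0$ for all $\tau\in T$.

Since $P_0$ is $1$-Lipschitz, $\mu_0\le\mathcal H^1|_E$. Covering $E$ by the rectangles $R_I$ gives
$$\mathcal H^1(E)\le\lim_{k\to\infty}(1+2\kappa_{k+1})\,\rho_1\cdots\rho_k=c_0=\mu_0(E).$$
Therefore $\mu_0=\mathcal H^1|_E$. ∎

From now on we write $\mu=\mathcal H^1|_E$.

### 2.3. Regularity and pure unrectifiability

**Lemma 2.3.** *The set $E$ is $1$-AD-regular.*

*Proof.* Since $\mu=\mu_0$, we have $\mu(B(x,r))\le2r$.

For the lower bound, take $x\in E$ and $0<r\le2$. Let $k\ge1$ be the least index such that $\ell(I_k(x))\le r/100$. After a translation and a dilation we may assume that $I_{k-1}(x)=I_0$, so that now $r<100$. Write $N=N_k$ and $d=r/1000$.

Let $C_j$ be the cell containing $x_1$. By (2.1), $|C_j|\le3r/100$. The cells which meet $[x_1-d,x_1+d]$ have total length at least $d$. Each of them has left endpoint at most $e^{(j+1)/N}+d$, and hence length at most
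$$(e^{(j+1)/N}+d)(e^{1/N}-1)\le2|C_j|+d\le r/10 .$$
So all these cells lie within distance $r/5$ of $x_1$.

Over each of them, take the child $J$ of the same kind (upper or lower) as $I_k(x)$. The vertical coordinates of $J$ and $I_k(x)$ differ by at most $\kappa_kr$, and both rectangles have height at most $\kappa_kr$. Thus $R_J\subset B(x,r)$. By (2.1) and (2.2), $\mu(B(x,r))\ge d/6$. ∎

**Lemma 2.4.** *The set $E$ is purely $1$-unrectifiable.*

*Proof.* Fix $x\in E$ and $k\ge1$. Normalize again so that $I_{k-1}(x)=I_0$, and write $\kappa=\kappa_k$, $N=N_k$ and $r=N^{-1/2}\le\kappa^3$.

Since $x_1\in[\kappa,1-\kappa]$, the ball $B(x,r)$ meets no other rectangle of generation $k-1$. The rectangles of the lower children lie below height $1/N$, and those of the upper children lie at height at least $\kappa^2$. As $\kappa^2-1/N>r$, the ball meets rectangles of only one kind. By (2.1),
$$\mu(B(x,r))=\mathcal H^1\big(P_0(E\cap B(x,r))\big)\le\tfrac12\Big(2r+\frac2N\Big)=r\,(1+N^{-1/2}).$$
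Letting $k\to\infty$, we deduce that
$$\liminf_{r\to0}\frac{\mu(B(x,r))}{2r}\le\frac12\qquad\text{for all }x\in E.$$
A rectifiable set of finite length has density $1$ at almost all of its points [Mat, Theorem 17.6]. So $E$ has no rectifiable subset of positive length. ∎

## 3. Proof of Theorem 1.1

### 3.1. Oscillatory integrals

We will use van der Corput's lemma in the following form [St, Chapter VIII, §1.2]. Let $f$ be real and smooth on an interval $J\subset[0,1]$, and suppose that $|f^{(l)}|\ge\lambda>0$ on $J$. If $l\ge2$, or if $l=1$ and $f'$ is monotone, then
$$\Big|\int_Je(f)\,g\Big|\le C_l\,\lambda^{-1/l}\,\|g\|_{C^1}.\tag{3.1}$$

**Lemma 3.1.** *Let $g$ be smooth and supported in $[1/2,1]$, and let $\varphi$ be smooth and $1$-periodic with mean $1$. Let $0<\kappa<1$, $\psi(\tau)=\log(1+\kappa\tau)$, and $G_N=g\cdot(\varphi(N\psi)-1)$. There is $B=B(g,\varphi,\kappa)\geq1$ such that, for all $N\ge1$, all $\xi\in\mathbb R$ and all intervals $J$,*
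$$|\widehat{G_N}(\xi)|\le B\,(N+|\xi|)^{-1/2},\qquad\Big|\int_JG_N\Big|\le B\min(|J|,N^{-1}).$$

*Proof.* We have
$$G_N=\sum_{j\ne0}\widehat\varphi(j)\,g\,e(jN\psi),\qquad \sum_j|\widehat\varphi(j)|<\infty.\tag{3.2}$$
On $[0,1]$ we have $\kappa/2\le\psi'\le1$ and $\psi''\le-\kappa^2/4$. Consider the phase $f(\tau)=jN\psi(\tau)-\xi\tau$, whose derivative is monotone.

If $|\xi|\le2|j|N$, then $|f''|\ge\kappa^2(N+|\xi|)/12$. If $|\xi|>2|j|N$, then $|f'|\ge|\xi|/2\ge(N+|\xi|)/4$. In both cases (3.1) bounds $\int e(f)g$ by $C(N+|\xi|)^{-1/2}$, uniformly in $j$. Summing over $j$ gives the first estimate.

For $\xi=0$ we have $|f'|\ge\kappa N/2$, so (3.1) also gives $|\int_JG_N|\le C/N$. The bound $C|J|$ holds because $G_N$ is bounded uniformly in $N$. ∎

### 3.2. The measure $\sigma$ and the proof of (a) and (b)

Replacing $\omega(t)$ by $\min(\omega(t),\log(et))$, we may assume that $\omega(t)\le\log(et)$.

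Let $g_0\ge0$ be smooth and supported in $[1/2,1]$, with integral $1$. For $k\ge1$, let $\varphi_k\ge0$ be smooth and $1$-periodic, with mean $1$ and support in $\mathbb Z+[-\kappa_k,\kappa_k]$. We set
$$\psi_k(\tau)=\log(1+\kappa_k\tau),\qquad g_k=g_{k-1}\,\varphi_k(N_k\psi_k),$$
where $N_k$ is chosen inductively as follows.

Let $B_k=B(g_{k-1},\varphi_k,\kappa_k)$, and take $t_k\ge1$ with $\omega(t_k)\ge2^{k+1}B_k$. We require that
$$N_k\ge\kappa_k^{-6},\qquad N_k\ge4^{k+1}B_k^2\,t_k,\qquad\log N_k\ge\|g_{k-1}\|_{C^1}\sum_j|\widehat{\varphi_k}(j)|.\tag{3.3}$$
We apply Lemma 3.1, distinguishing whether or not $1+|\xi|$, respectively $1/|J|$, exceeds $t_k$. This gives, for all $\xi$ and all intervals with $0<|J|\le1$,
$$|\widehat{g_k}(\xi)-\widehat{g_{k-1}}(\xi)|\le\frac{\omega(1+|\xi|)}{2^{k+1}(1+|\xi|)^{1/2}},\qquad\Big|\int_J(g_k-g_{k-1})\Big|\le\frac{|J|\,\omega(1/|J|)}{2^{k+1}}.\tag{3.4}$$

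Since $\omega(1)=1$, the case $\xi=0$ shows that $\frac12\le\int g_k\le\frac32$. The Fourier transforms $\widehat{g_k}$ converge pointwise, so the measures $g_k\,d\tau$ converge weakly to a non-zero measure. Let $\sigma$ be this limit, normalized to have mass $1$.

Summing (3.4) over $k$ yields (b). For the second inequality, one treats open intervals first, by lower semicontinuity, and then approximates from outside.

The supports of the functions $g_k$ decrease, and their intersection is contained in $T$. Hence $\operatorname{supp}\sigma\subset T$. Now (a) and the stated properties of $E$ follow from Lemmas 2.2, 2.3 and 2.4.

### 3.3. Proof of (c)

If $\Phi$ is affine, the claim follows from (b). So assume that it is not, and write $X=[1/2,1]$.

We first record a consequence of (3.1). Suppose that $m\ge2$ and that a real function $f$ satisfies
$$\|f\|_{C^{m+1}(X)}\le C_0,\qquad\sum_{l=1}^m|f^{(l)}|\ge c\quad\text{on }X.\tag{3.5}$$
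Then
$$\Big|\int_Xe(\lambda f)\,g\Big|\le C(m,c,C_0)\,\lambda^{-1/m}\,\|g\|_{C^1}\qquad\text{for }\lambda\ge1.\tag{3.6}$$
Indeed, $X$ splits into boundedly many intervals on each of which $|f^{(l)}|\ge c/(2m)$ for some fixed $l$. On such an interval we use (3.1) if $l\ge2$, and we integrate by parts if $l=1$.

If $a^2+b^2=1$, the analytic function $a\tau-b\Phi(\tau)$ is not constant. So at each point of $X$ one of its derivatives is non-zero. By compactness, all these functions satisfy (3.5) with the same $m,c,C_0$. If $\Phi''$ has no zeros in $X$, we can take $m=2$.

Now $\psi_k/\kappa_k\to\tau$ in $C^{m+1}(X)$. Hence there is $k_0$ such that the functions $a\psi_k/\kappa_k-b\Phi$, with $k>k_0$ and $a^2+b^2=1$, also satisfy (3.5) with this $m$ and uniform constants.

Let $k>k_0$, $j\ne0$ and $|\xi|\ge1$. We can write $jN_k\psi_k-\xi\Phi=\lambda f$, with $f$ one of these functions and
$$\lambda=\big((jN_k\kappa_k)^2+\xi^2\big)^{1/2}\ge\max\big(N_k^{1/2},|\xi|\big).$$
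Fix $0<s<1/m$. From (3.2), (3.6) and the last condition in (3.3) we get
$$\Big|\int(g_k-g_{k-1})\,e(-\xi\Phi)\Big|\le C\,(\log N_k)\,N_k^{-\frac12(\frac1m-s)}\,|\xi|^{-s}.$$
This is summable in $k$ because $N_k\ge2^k$. Finally, (3.6) with $f=\pm\Phi$ gives $|\int g_{k_0}\,e(-\xi\Phi)|\le C|\xi|^{-1/m}$. Therefore $\Phi\#\sigma$ has decay $s$, which completes the proof of Theorem 1.1. ∎

## 4. Proof of Theorem 1.2

We let the slope be complex and consider a holomorphic function with positive real part which is small on $K$. Bounding the measure of such a set by the mean value property is a classical device, as in Kolmogorov's inequality for conjugate functions. Here the point is to choose the function so that its real and imaginary parts are both controlled.

For $t,t'\in A$, write $u=h(t)-h(t')$. For $0<r<1$ and $\operatorname{Im}z\ge0$, define
$$F_r(z)=\int_A\!\int_A|u|\,\frac{1+r\zeta}{1-r\zeta}\,dt\,dt',\qquad\zeta=e\big(\operatorname{sgn}(u)\,(t-t'+zu)\big).$$
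If $z=x+iy$, then $|\zeta|=e^{-2\pi y|u|}\le1$. So $F_r$ is holomorphic in the upper half-plane, continuous on its closure, and $\operatorname{Re}F_r\ge0$. For $y>0$ and $u\ne0$,
$$\Big|\frac{1+r\zeta}{1-r\zeta}-1\Big|\le\frac{2}{e^{2\pi y|u|}-1}\le\frac1{\pi y|u|}.$$
Thus $|F_r(x+iy)-\Gamma|\le1/(\pi y)$, and in particular
$$\operatorname{Re}F_r(x+iy)\ge\Gamma/2\qquad\text{if }y\ge1/\Gamma.\tag{4.1}$$

Now fix $\tau\in K$. Write $s=t+\tau h(t)$ and $s'=t'+\tau h(t')$, and let $S\subset\mathbb T$ be the image of $A$ under $t\mapsto s$. Denote by $p_r$ and $q_r$ the Poisson and conjugate Poisson kernels of $\mathbb T$. Since $p_r$ is even and $q_r$ is odd,
$$F_r(\tau)=\int_A\!\int_A|u|\,p_r(s-s')\,dt\,dt'+i\int_A\!\int_Au\,q_r(s-s')\,dt\,dt'.$$

*The real part.* For $0\le a\le1$, let $S_a$ be the image of $\{h>a\}$. By injectivity, the image of $\{h\le a\}$ is $S\setminus S_a$. Since the map preserves measure,
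$$\operatorname{Re}F_r(\tau)=2\int_0^1\big\langle p_r*\chi_{S_a},\,\chi_{S\setminus S_a}\big\rangle\,da .$$
By dominated convergence, this tends to $0$ as $r\to1$.

*The imaginary part.* By antisymmetry,
$$\operatorname{Im}F_r(\tau)=2\int_Ah(t)\,(q_r*\chi_S)(s)\,dt .$$
We have $q_r*\chi_S=-q_r*\chi_{\mathbb T\setminus S}$ and $|\mathbb T\setminus S|\le w$. Recall the M. Riesz inequality $\|q_r*f\|_p\le C(p-1)^{-1}\|f\|_p$, valid for $1<p\le2$. Taking $p=1+1/\log(e/w)$, we get
$$|\operatorname{Im}F_r(\tau)|\le2\,\|q_r*\chi_{\mathbb T\setminus S}\|_p\le C\,w\log\frac ew=:\eta .$$

The function $v_r=\operatorname{Re}\dfrac1{F_r+\eta}$ is non-negative, bounded and harmonic in the upper half-plane, and continuous up to the boundary. By the two preceding estimates, $K$ is contained in the Borel set
$$K'=\Big\{\tau\in\mathbb R:\ \liminf_{n\to\infty}v_{1-1/n}(\tau)\ge\frac1{2\eta}\Big\}.$$

Let $x$ be the center of $J$ and $y=|J|$. The Poisson kernel of the half-plane at $x+iy$ is at least $1/(2\pi|J|)$ on $J$. By Fatou's lemma, the Poisson formula and (4.1),
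$$\frac1{2\eta}\cdot\frac{|K'\cap J|}{2\pi|J|}\le\liminf_{n\to\infty}v_{1-1/n}(x+iy)\le\frac2\Gamma .$$
Hence $|K\cap J|\le8\pi\eta\,|J|/\Gamma$, which proves the theorem. ∎
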